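\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{que}{Problem}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newcommand{\sech}{\operatorname{sech}}
\title{Sharp bounds and monotonicity for the special functions of the Freud Riemann-Hilbert problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
Wong and Zhao introduced two functions $u_\beta$ and $v_\beta$, $0<\beta<1$, which solve the model Riemann-Hilbert problem for the Freud weight, and proved that they are bounded on $[0,\infty)$. We find the best common bounds: for every $\beta$ and every $x\ge0$,
\[
v_\beta(0)\le u_\beta(x),\,v_\beta(x)\le u_\beta(0)=\frac1{v_\beta(0)}\le\exp\Big\{\frac{2G}{\pi}\Big(\frac1\beta-1\Big)\Big\},
\]
where $G$ is Catalan's constant, and $2G/\pi$ cannot be lowered.

We also decide the two conjectures of Wong and Zhao. The value $u_\beta(0)$ is strictly decreasing on the whole interval $0<\beta<1$, as they predicted. The predicted monotonicity in $x$ is false in general. The two functions are both monotone if and only if $\beta\ge\beta_*$, where $\beta_*\in(0.34,0.35)$ is a zero of an asymptotic coefficient of $v_\beta$.

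\section{Introduction}

Let $0<\beta<1$. Near the origin, the polynomials orthogonal with respect to the Freud weight $e^{-c|x|^\beta}$ are governed by a $2\times2$ matrix function $L(s)$. Kriecherbauer and McLaughlin \cite{KM} characterized $L$ by a model Riemann-Hilbert problem and proved that it exists. Wong and Zhao \cite{WZ} expressed its entries through the solutions $u_\beta$ and $v_\beta$ of
\begin{equation}\label{ie}
u(x)=1+\int_0^\infty\frac{K(t)u(t)\,dt}{t+x},\qquad
v(x)=1-\int_0^\infty\frac{K(t)v(t)\,dt}{t+x},
\end{equation}
where
\[
K(t)=\frac1\pi\exp\Big(-t^\beta\sin\frac{\pi\beta}2\Big)\sin\Big(t^\beta\cos\frac{\pi\beta}2\Big).
\]
Their main result \cite[Theorems 2 and 3]{WZ} is that each equation has exactly one solution in $1+L_2[0,\infty)$, and that this solution is bounded and continuous. For $\beta>0.4158\ldots$ they observed that successive approximation converges uniformly. For smaller $\beta$ their argument yields no explicit bound.

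Two groups of questions were left open in \cite{WZ}. Problem 1(ii) there asks for the leading behavior at the origin. Problem 2 conjectures, on numerical evidence, that $u_\beta(x)$ decreases in $x$ and that $u_\beta(0)$ decreases in $\beta$, with corresponding statements for $v_\beta$.

The functions are revisited in the survey \cite{WZ2}. Claeys, Krasovsky and Minakov \cite{CKM} showed that $L$ determines the local eigenvalue statistics of the Freud ensemble at the origin, and found the large gap asymptotics without an explicit knowledge of $L$. We know of no earlier result on the conjectures, or on the size of $u_\beta$ for small $\beta$.

Our purpose is to make the boundedness theorem sharp and to decide the conjectures. The main difficulty is the oscillation of $K$, which grows as $\beta\to0$. We handle it by writing $\ln u_\beta(0)$ as a series whose terms are averages of Fourier coefficients of monotone functions on the discrete cube.

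In Section \ref{s2} we show that successive approximation converges uniformly for every $\beta$, and derive a differential system. Section \ref{s3} gives the value at the origin and its monotonicity in $\beta$. The sharp bounds are proved in Section \ref{s4}, and the threshold $\beta_*$ is found in Section \ref{s5}. Section \ref{s6} states what remains open. The proofs use no numerical solution of \eqref{ie}.

\section{Integral equations and a differential system}\label{s2}

Throughout, we write
\[
\alpha=\frac1\beta,\qquad \gamma=\frac\pi2(1-\beta),\qquad \tau=\cot\gamma,\qquad
\rho=\frac{\alpha-1}2=\frac{\alpha\gamma}\pi,\qquad b_j=\frac1{4^j}\binom{2j}j .
\]
Then $\pi K(t)=g(t^\beta\sin\gamma)$, where $g(y)=e^{-\tau y}\sin y$, and
\begin{equation}\label{kappa}
-\kappa e^{-\pi\tau}\le\pi K\le\kappa,\qquad \kappa=\max g=e^{-\gamma\tau}\sin\gamma<1 .
\end{equation}
The number $\kappa$ increases with $\alpha$. We shall also use the gamma integral
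\begin{equation}\label{mellin}
\pi\int_0^\infty K(t)t^{s-1}dt=\alpha\Gamma(\alpha s)\sin\pi\rho s\quad(s>0),\qquad \int_0^\infty\frac{K(t)}t\,dt=\rho .
\end{equation}

For $\sigma\ge0$ let $d\nu=\prod_{i=1}^n e^{-\sigma t_i}K(t_i)\,dt_i$ on $(0,\infty)^n$, and let $\Pi=\prod_{i=1}^{n-1}(t_i+t_{i+1})$. Put $u_0=1$ and, for $n\ge1$,
\[
u_n(x,\sigma)=\int\frac{d\nu}{(x+t_1)\Pi},\qquad
q_n(\sigma)=\int\frac{d\nu}{\Pi},\qquad
\Theta_n(\sigma)=\int\frac{d\nu}{(t_n+t_1)\Pi}.
\]
These integrals converge absolutely, since $|K(t)|/t$ and $|K(t)|$ are integrable. Define
\[
u=\sum_{n\ge0}u_n,\qquad v=\sum_{n\ge0}(-1)^nu_n,\qquad
q=\sum_{n\ \rm odd}q_n,\qquad F=\sum_{n\ \rm odd}\frac2n\Theta_n .
\]
The function $F$ is the trace expansion of the logarithm of a ratio of Fredholm determinants. Such ratios, and differential identities like those below, are familiar from the work of Tracy and Widom \cite{TW} on the mKdV hierarchy. We give a direct proof, as $K$ changes sign and we need the point $x=0$.

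Let $n=2j+1$, and read indices cyclically. The substitution $t_i=te^{2\zeta_i}$, with $\zeta_n=0$, gives
\begin{equation}\label{cycle}
\prod_{i=1}^n\frac{dt_i}{t_i+t_{i+1}}=\frac{dt}{2t}\,\pi^{2j}b_j\,dP_n,\qquad
dP_n=\frac{d\zeta_1\cdots d\zeta_{n-1}}{\pi^{2j}b_j\prod_{i=1}^n\cosh(\zeta_i-\zeta_{i+1})}.
\end{equation}
Here $P_n$ is a probability measure. Indeed, $\sech\zeta$ has Fourier transform $\pi\sech(\pi\xi/2)$, and $\int_{\mathbb R}\sech^{2j+1}\zeta\,d\zeta=\pi b_j$.

\begin{thm}\label{t1}
For every $\beta\in(0,1)$, the series for $u$ and $v$ converge absolutely and uniformly for $x,\sigma\ge0$. Their sums are positive, equal $u_\beta$ and $v_\beta$ at $\sigma=0$, and tend to $1$ as $\sigma\to\infty$. Moreover, $F'=-q$ and
\begin{align}
&\partial_\sigma u=-qu+\frac x2(u-v),\qquad \partial_\sigma v=qv-\frac x2(u-v),\label{ode}\\
&u(0,\sigma)=e^{F(\sigma)},\qquad v(0,\sigma)=e^{-F(\sigma)},\qquad 1\le uv\le(1-\kappa^2)^{-1/2}.\label{prod}
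\end{align}
\end{thm}

\noindent{\bf Proof.}
For odd $n$, \eqref{kappa} and \eqref{cycle} give
\[
|\Theta_n|\le\frac{\kappa^{n-1}}2\int_0^\infty\frac{|K|}t\,dt,\qquad |q_n|\le\kappa^{n-1}\int_0^\infty|K|\,dt .
\]
The same bounds hold if $K$ is replaced by $|K|$ in the definitions.

Differentiation in $\sigma$ multiplies $d\nu$ by $-\sum t_i$. Since $\sum t_i=\frac12\sum(t_i+t_{i+1})$ cyclically, we get $\Theta_n'=-\frac n2q_n$, and so $F'=-q$. With $t_0=x$ we also have
\[
\sum_{i=1}^nt_i=\sum_{0\le a<n,\ n-a\ \rm odd}(t_a+t_{a+1})-x\,{\bf1}_{n\ \rm odd}.
\]
Cancelling the factor $t_a+t_{a+1}$ splits the integral for $u_n$ into $u_aq_{n-a}$. Thus
\begin{equation}\label{rec}
\partial_\sigma u_n=-\sum_{l\le n,\ l\ \rm odd}q_lu_{n-l}+x\,{\bf1}_{n\ \rm odd}\,u_n .
\end{equation}
For $n\ge1$, $u_n$ and $\Theta_n$ vanish at $\sigma=\infty$. Hence \eqref{rec} at $x=0$ gives the identity of formal power series
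\[
\sum_{n\ge0}\lambda^nu_n(0,\sigma)=\exp\sum_{n\ \rm odd}\frac2n\lambda^n\Theta_n(\sigma).
\]
The same identity holds for $|K|$, and its right side converges at $\lambda=1$. For $|K|$ and $\sigma=0$, the terms on the left dominate $|u_n(x,\sigma)|$ for all $x,\sigma\ge0$. This proves the uniform convergence, the limit at $\sigma=\infty$, and the values at $x=0$. Summing \eqref{rec} gives \eqref{ode}. At $\sigma=0$ the sums are bounded solutions of \eqref{ie}. They are therefore $1+O(1/x)$, and coincide with $u_\beta$ and $v_\beta$ by uniqueness.

By \eqref{ode}, $\partial_\sigma(uv)=-\frac x2(u-v)^2\le0$. Hence $uv\ge1$, and $u,v>0$ by continuity. Finally, let $x>0$ and $t_0=t_{n+1}=x$. Then
\[
\sum_{a=0}^n(-1)^{n-a}u_au_{n-a}=\int\frac{\sum_{a=0}^n(-1)^{n-a}(t_a+t_{a+1})}{(x+t_1)\,\Pi\,(t_n+x)}\,d\nu .
\]
The numerator telescopes to $0$ for odd $n$ and to $2x$ for $n=2j$. In the second case \eqref{cycle} bounds the integral by $b_j\kappa^{2j}$. So $uv\le\sum b_j\kappa^{2j}=(1-\kappa^2)^{-1/2}$.\hfill\qed

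\section{The values $u_\beta(0)$ and $v_\beta(0)$}\label{s3}

Let $n=2j+1$, let $r_i=e^{2\beta\zeta_i}$, and write $E$ for the mean with respect to $P_n$. Putting $y=t^\beta\sin\gamma$ in \eqref{cycle}, we obtain
\begin{equation}\label{series}
F(\sigma)=\frac\alpha\pi\sum_{j\ge0}\frac{b_j}{2j+1}\,E\,I_{2j+1}(\sigma),\qquad
I_n(\sigma)=\int_0^\infty\omega(y)\prod_{i=1}^ng(r_iy)\,\frac{dy}y,
\end{equation}
where $\omega(y)=\exp\{-\sigma(y/\sin\gamma)^\alpha\sum_ie^{2\zeta_i}\}$.

To exploit the cancellation in $I_n$, let $r=\sum r_i$ and define, for an odd function $h$ on $[-1,1]$,
\[
\Lambda_n(h)=\frac{(-1)^j}{2^n}\sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\cdots\epsilon_n\,
h\Big(\frac{\epsilon_1r_1+\dots+\epsilon_nr_n}r\Big).
\]
Expanding the sines into exponentials shows that
\begin{equation}\label{sines}
\prod_{i=1}^ng(r_iy)=e^{-\tau ry}\,\Lambda_n\big(z\mapsto\sin(zry)\big).
\end{equation}
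Consequently,
\[
I_n(0)=\Lambda_n(h_\gamma),\qquad h_\gamma(z)=\arctan(z\tan\gamma).
\]
The next estimate uses the standard bound on the total influence of a monotone Boolean function; cf. \cite[Chapter 2]{OD}.

\begin{lem}\label{walsh}
If $h\in C^1[-1,1]$ is odd and $n=2j+1$, then $|\Lambda_n(h)|\le b_j\int_0^1|h'(z)|\,dz$.
\end{lem}

\noindent{\bf Proof.}
By splitting $h'$ into its positive and negative parts, we may assume that $h$ is nondecreasing. Then $f(\epsilon)=h(\sum\epsilon_ir_i/r)$ is nondecreasing in each $\epsilon_i$, and $|f|\le h(1)$. Pairing the points which differ only in the $i$th coordinate gives $|\Lambda_n(h)|\le2^{-n}\sum_\epsilon\epsilon_if(\epsilon)$. Now sum over $i$:
\[
n|\Lambda_n(h)|\le h(1)\,2^{-n}\sum_\epsilon|\epsilon_1+\dots+\epsilon_n|=nb_j\,h(1).\tag*{\qed}
\]

The integral of the complete elliptic integral ${\bf K}$ over $[0,1]$ is $2G$, where $G=0.91596\ldots$ is Catalan's constant. Termwise integration gives
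\[
\delta:=\sum_{j\ge1}\frac{b_j^2}{2j+1}=\frac{4G}\pi-1<0.1663 .
\]

\begin{thm}\label{t2}
For $0<\beta<1$ we have $u_\beta(0)v_\beta(0)=1$ and
\begin{equation}\label{value}
\ln u_\beta(0)=\frac1{\pi\beta}\sum_{j\ge0}\frac{b_j}{2j+1}\,E\,\Lambda_{2j+1}(h_\gamma).
\end{equation}
Furthermore,
\begin{equation}\label{twosided}
\Big(1-\frac{2G}\pi\Big)\Big(\frac1\beta-1\Big)\le\ln u_\beta(0)\le\frac{2G}\pi\Big(\frac1\beta-1\Big),\qquad
\lim_{\beta\to0}\beta\ln u_\beta(0)=\frac{2G}\pi .
\end{equation}
The value $u_\beta(0)$ is strictly decreasing, and $v_\beta(0)$ is strictly increasing, on $0<\beta<1$.
\end{thm}

\noindent{\bf Proof.}
The first two assertions follow from \eqref{prod} and \eqref{series}. Put $M_n=E\Lambda_n(h_\gamma)$. Then $M_1=\gamma$, and $|\Lambda_n(h_\gamma)|\le\gamma b_j$ by Lemma \ref{walsh}. Hence $|F(0)-\rho|\le\delta\rho$, which is the pair of inequalities in \eqref{twosided}.

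As $\beta\to0$ with $n$ and $\zeta$ fixed, $r_i\to1$ and $\tan\gamma\to\infty$. Since $n$ is odd, $\sum\epsilon_i$ never vanishes. Therefore
\[
\Lambda_n(h_\gamma)\to\frac\pi2\,\frac{(-1)^j}{2^n}\sum_\epsilon\epsilon_1\cdots\epsilon_n\operatorname{sgn}\sum_i\epsilon_i
=\int_0^\infty\frac{\sin^ny}y\,dy=\frac\pi2b_j .
\]
Dominated convergence gives the limit in \eqref{twosided}.

It remains to prove monotonicity. We have $\frac d{d\alpha}(\alpha M_n)=M_n-\beta\,\partial_\beta M_n$, and this equals $\pi/2$ for $n=1$. Let $n\ge3$. The quantity $\Lambda_n(h_\gamma)$ depends on $\beta$ only through $\gamma$ and the vector $\beta\zeta$, so
\begin{equation}\label{der}
\beta\,\partial_\beta M_n=-\frac{\pi\beta}2E\Lambda_n(\partial_\gamma h_\gamma)+E\big[\zeta\cdot\nabla_\zeta\Lambda_n(h_\gamma)\big].
\end{equation}

The function $\partial_\gamma h_\gamma=z/(\cos^2\gamma+z^2\sin^2\gamma)$ has total variation $1$ on $[0,1]$ if $\beta\ge\frac12$. If $\beta\le\frac12$, the variation is $2/\sin\pi\beta-1\le1/\beta$. By Lemma \ref{walsh}, the first term in \eqref{der} is at most $\frac\pi2b_j$ in modulus.

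For the second term we move the derivative onto the density of $P_n$. Put $\theta_i=\zeta_i-\zeta_{i+1}$ and
\[
Z=\sum_{i=1}^n\theta_i\tanh\theta_i-(n-1).
\]
The density decays exponentially. For smooth $f$ with bounded gradient, integration by parts in $\mathbb R^{n-1}$ therefore gives $E[\zeta\cdot\nabla f]=E[fZ]$. The choice $f=1$ shows that $EZ=0$. The choice $f=Z$, together with $\theta^2\sech^2\theta\le\theta\tanh\theta$, shows that
\[
EZ^2=E\sum_{i=1}^n\big(\theta_i\tanh\theta_i+\theta_i^2\sech^2\theta_i\big)\le2(n-1)=4j .
\]
Taking $f=\Lambda_n(h_\gamma)$, we bound the second term in \eqref{der} by $2\sqrt j\,\gamma b_j$.

These bounds permit termwise differentiation of \eqref{value}. Since $\gamma<\pi/2$, they give
\[
\Big|2\frac d{d\alpha}\ln u_\beta(0)-1\Big|\le2\delta+\sum_{j\ge1}\frac{2\sqrt j\,b_j^2}{2j+1}.
\]
The first three terms of the last series add up to less than $0.2946$. As $b_j^2\le1/(\pi j)$, the others add up to at most $\pi^{-1}\int_{7/2}^\infty t^{-3/2}dt<0.3403$. So the right side is less than $0.97$, and $u_\beta(0)$ is strictly increasing in $\alpha$.\hfill\qed

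\begin{rem}\rm
Equation \eqref{ie} gives $u_\beta(0)-u_\beta(x)=\int_0^\infty\frac{K(xt)u_\beta(xt)}{t(1+t)}dt$, and similarly for $v_\beta$. Since $|K(t)|\le t^\beta$, dominated convergence yields
\[
\frac{u_\beta(x)}{u_\beta(0)}=1-\frac{x^\beta+o(x^\beta)}{2\sin(\pi\beta/2)},\qquad
\frac{v_\beta(x)}{v_\beta(0)}=1+\frac{x^\beta+o(x^\beta)}{2\sin(\pi\beta/2)}\qquad(x\to0^+).
\]
With \eqref{value}, this determines the two leading terms at the origin; cf. \cite[Problem 1(ii)]{WZ}.
\end{rem}

\section{Sharp bounds for $u_\beta(x)$ and $v_\beta(x)$ on $[0,\infty)$}\label{s4}

Let $k(s)=q_1(s)=\int_0^\infty e^{-st}K(t)\,dt$. We have $\pi K(t)=\operatorname{Im}\exp(-e^{-i\gamma}t^\beta)$. Rotating the path to $t=i\xi$ gives
\begin{equation}\label{fourier}
k(s)=\frac1\pi\operatorname{Re}\int_0^\infty e^{-is\xi}\,\Phi(\xi)\,d\xi,\qquad
\Phi(\xi)=\exp\big(ie^{i\pi\beta}\xi^\beta\big).
\end{equation}
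We use \eqref{fourier} to define $k$ on all of $\mathbb R$. Note that $\Phi(\xi)=\exp(-\xi^\beta e^{-i\pi\beta\vartheta/2})$ with $\vartheta=\alpha-2$. For $\beta<1$ and $|\vartheta|\le1$, this is the characteristic function, on $\xi>0$, of a strictly stable law of index $\beta$ \cite{Z}. Thus
\begin{equation}\label{stable}
k\ \text{is a stable probability density when}\ \tfrac13\le\beta<1 .
\end{equation}
Writing $1/(t_i+t_{i+1})=\int_0^\infty e^{-s_i(t_i+t_{i+1})}ds_i$, we see that $q_n(\sigma)$ is an integral of a product of values of $k$ on $[\sigma,\infty)$. Hence
\begin{equation}\label{qpos}
k\ge0\ \text{on}\ [\sigma,\infty)\quad\text{implies}\quad q\ge0\ \text{on}\ [\sigma,\infty).
\end{equation}
For $\beta<\frac13$, the following lemma is a substitute for \eqref{stable}.

\begin{lem}\label{small}
Let $\beta\le\frac13$, $\sigma_1=(\frac12\sin\gamma)^\alpha$ and $p=-\frac14\ln(1-\kappa^2)$. Then

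{\rm(i)} $k\ge0$ on $[\sigma_1,\infty)$;

{\rm(ii)} $F>p$ on $[0,\sigma_1]$;

{\rm(iii)} $\sup F+p<2F(0)$.
\end{lem}

\noindent{\bf Proof.}
The function $\gamma\cot\gamma$ is concave, while $\tan$ and $\exp$ are convex. Comparison with the chords over $0\le\beta\le\frac13$ gives
\begin{equation}\label{chords}
\kappa\le e^{-1.8\beta}\le1-1.35\beta,\qquad \tau\le\sqrt3\,\beta,\qquad
e^{-\pi\tau}\le e^{-\pi^2\beta/2}\le1-2.4\beta .
\end{equation}
For $0<a<1$ we have $-\ln a\le(1-a)/\sqrt a$, and so $\ln a\ln(1-a)\le\frac12$. Taking $a=e^{-3.6\beta}$ gives
\begin{equation}\label{pbound}
\pi\beta p\le\pi/28.8<0.11 .
\end{equation}
Let $W$ be a random variable with $\mathbb P(W>w)=e^{-w^\alpha}$, and put $\eta=\sigma^{-\beta}\sin\gamma$. Then $\sigma=\sigma_1$ corresponds to $\eta=2$, and
\[
\pi\sigma k(\sigma)=\mathbb E\,g(\eta W),\qquad I_1(\sigma)=\mathbb E\,S(\eta W),\qquad
S(y):=\int_0^y\frac{g(t)}t\,dt .
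\]

To prove (i), let $t_*$ be the first positive zero of $K$. Then
\[
e^{\sigma t_*}k(\sigma)\ge\int_0^{t_*}Ke^{\sigma(t_*-t)}dt-\int_{t_*}^\infty|K|e^{\sigma(t_*-t)}dt,
\]
and the right side increases with $\sigma$. At $\sigma=\sigma_1$ it is a positive multiple of
\begin{align*}
&\mathbb E[g(2W);\,2W<\pi]-\mathbb E[|g(2W)|;\,2W>\pi]\\
&\qquad\ge e^{-2\tau}(e^{-1/8}-e^{-1})\sin1-e^{-\pi\tau}e^{-(\pi/2)^3}>0 .
\end{align*}
Here we kept only $1<2W<2$ in the first term, and used $\alpha\ge3$.

For (ii) and (iii) we first show that
\begin{equation}\label{cut}
|I_{2j+1}(\sigma)|\le(\gamma+2\kappa)b_j\qquad(j\ge1).
\end{equation}
For $\sigma=0$ this is already known. For $\sigma>0$, $\omega$ is an average of indicators of intervals $[0,Y]$, so it suffices to treat
\[
{\bf1}_{[0,Y]}(y)=(1-y/Y)_++(y/Y){\bf1}_{[0,Y]}(y).
\]
By \eqref{sines}, the first summand contributes $\Lambda_n(h)$, where
\[
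h(z)=\int_0^\infty\Big(1-\frac y{rY}\Big)_+e^{-\tau y}\,\frac{\sin zy}y\,dy .
\]
The derivative $h'$ is the cosine transform of a convex function decreasing to zero, so $h'\ge0$. Also $\gamma-h(1)$ is the integral of $\sin y$ against the decreasing function $e^{-\tau y}\min(1/y,1/(rY))$, so $h(1)\le\gamma$. Lemma \ref{walsh} gives $|\Lambda_n(h)|\le\gamma b_j$.

In the contribution of the second summand, bound one factor $|g|$ by $\kappa$ and apply H\"older's inequality to the other $2j$. The result is at most $\kappa\sup_YY^{-1}\int_0^Y\sin^{2j}y\,dy$. This average is at most $b_j$ for $Y\le\pi/2$. For larger $Y$ it is at most $2b_j$, since $[0,Y]$ is covered by at most $4Y/\pi$ quarter periods. This proves \eqref{cut}. By \eqref{series} and \eqref{chords},
\begin{equation}\label{approx}
|\pi\beta F(\sigma)-\mathbb E\,S(\eta W)|\le\delta(\gamma+2\kappa)\le0.594-0.71\beta .
\end{equation}

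The function $S$ is nonnegative, tends to $\gamma$, and has its local extrema at the points $l\pi$, $l\ge1$. There,
\[
|S(l\pi)-\gamma|=e^{-l\pi\tau}\int_0^\infty\frac{e^{-l\pi t}\,dt}{1+(\tau+t)^2}\le\frac{e^{-l\pi\tau}}{l\pi}.
\]
Hence $S\le\gamma+e^{-\pi\tau}/\pi$ everywhere. Also $S(1)\ge0.94(1-\tau/2)$, by Chebyshev's integral inequality applied to $1-\tau y$ and $(\sin y)/y$. For $y\ge1$ we thus have
\[
S(y)\ge\min\{S(1),\,\gamma-1/(2\pi)\}\ge0.88(1-\tau/2).
\]
If $\sigma\le\sigma_1$, then $\mathbb P(\eta W\ge1)\ge e^{-1/8}$, and so $\mathbb E\,S(\eta W)\ge0.776-0.673\beta$. By \eqref{approx}, $\pi\beta F(\sigma)\ge0.18$, and (ii) follows from \eqref{pbound}.

Finally, \eqref{chords}, \eqref{pbound}, \eqref{approx} and \eqref{twosided} give
\begin{align*}
\pi\beta(\sup F+p)&\le\gamma+1.023-1.47\beta\\
&<\gamma+1.048(1-\beta)\le2(1-\delta)\gamma\le2\pi\beta F(0),
\end{align*}
which is (iii).\hfill\qed

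\begin{thm}\label{t3}
For all $\beta\in(0,1)$ and $x>0$,
\[
v_\beta(0)<u_\beta(x)<u_\beta(0),\qquad v_\beta(0)<v_\beta(x)<u_\beta(0).
\]
In particular, $|\ln u_\beta|$ and $|\ln v_\beta|$ are at most $\frac{2G}\pi(\frac1\beta-1)$ on $[0,\infty)$. For neither function can $2G/\pi$ be replaced by a smaller constant independent of $\beta$.
\end{thm}

\noindent{\bf Proof.}
Since $u_\beta v_\beta\ge1$, it is enough to prove the two upper bounds. The last assertions then follow from Theorem \ref{t2}.

Fix $x>0$, and put $\ell=\frac12\ln(u/v)$ and $B=F-\ell$. These functions of $\sigma$ vanish at infinity. By \eqref{ode},
\begin{gather*}
\ell'=-q+\frac x2\sinh2\ell,\qquad B'=\frac x2\sinh2(B-F),\\
F(0)-\ln u_\beta(x)=\frac x2\int_0^\infty(1-e^{-2\ell})\,d\sigma .
\end{gather*}
If $q\ge0$ on a half-line, then $\ell\ge0$ there. Otherwise $\ell$ would decrease forever from a negative value.

\medskip
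{\bf Case} (i) $\ell\ge0$ on $[0,\infty)$. By \eqref{stable} and \eqref{qpos}, this covers all $\beta\ge\frac13$. Since $F(0)>0$, neither $q$ nor $\ell$ vanishes identically. The integral formula gives $u_\beta(x)<u_\beta(0)$, and $\ell(0)\ge0$ gives $v_\beta(x)\le u_\beta(x)$.

\medskip
{\bf Case} (ii) $\ell(\sigma_2)<0$ for some $\sigma_2$. Then $\beta<\frac13$. By Lemma \ref{small}, $\sigma_2<\sigma_1$ and $B(\sigma_2)>F(\sigma_2)>p$. On $[0,\sigma_1]$ we have $B'<0$ whenever $B\le p$. Hence $B(0)>p$. Also $B(0)\le\sup F$, since otherwise $B$ would increase forever and could not tend to $0$. As $\frac12\ln(uv)\le p$ by \eqref{prod}, we conclude that
\begin{align*}
\ln u_\beta(x)&\le F(0)-B(0)+p<F(0),\\
\ln v_\beta(x)&\le B(0)-F(0)+p\le\sup F-F(0)+p<F(0).\tag*{\qed}
\end{align*}

\section{Monotonicity in $x$ and stable densities}\label{s5}

Norms and inner products in this section are those of $L_2[0,\infty)$. The Laplace transform $\mathcal L$ is self-adjoint on this space and has norm $\sqrt\pi$. Let $H=\mathcal LK\mathcal L$, the Hankel operator with kernel $k(s+s')$. By \eqref{kappa},
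\begin{equation}\label{Hbound}
-\kappa e^{-\pi\tau}\le H\le\kappa .
\end{equation}
Since $u_n(\cdot,0)=\mathcal LH^{n-1}k$ for $n\ge1$, the equations \eqref{ie} take the Marchenko form
\[
u_\beta=1+\mathcal L\phi,\qquad v_\beta=1-\mathcal L\psi,\qquad \phi=k+H\phi,\qquad\psi=k-H\psi .
\]
The functions $\phi$ and $\psi$ are bounded and continuous. In the notation of \cite{WZ}, we therefore have $x(u_\beta(x)-1)\to c_1$ and $x(v_\beta(x)-1)\to d_1$ as $x\to\infty$, where
\begin{equation}\label{c1d1}
c_1=k(0)+\langle k,(I-H)^{-1}k\rangle,\qquad
-d_1=\psi(0)=k(0)-\langle k,(I+H)^{-1}k\rangle .
\end{equation}

Put $\mu=(2\sin\pi\beta)^\alpha$. Plancherel's theorem and \eqref{mellin} give
\begin{equation}\label{N}
\|k\|^2\le\int_{\mathbb R}k^2=N:=\frac{\Gamma(\alpha+1)}{\pi\mu},\qquad
k(0)=N\mu\sin\pi\rho,\qquad k'(0)=-\frac\alpha\pi\Gamma(2\alpha)\sin2\pi\rho .
\end{equation}
Since $\ln(2\sin\pi\beta)$ is concave in $\beta$, $\ln\mu$ is concave in $\alpha$. So $\mu|\sin\pi\rho|$ is log-concave between its zeros, and may be bounded below by its values at the ends of an interval.

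We have $u_\beta(0)>1>v_\beta(0)$, and both functions tend to $1$. Thus $u_\beta$ is not monotone if it takes a value below $1$, and $v_\beta$ is not monotone if it takes a value above $1$.

\begin{lem}\label{fail}
If $\beta\le\frac3{10}$, then $\inf u_\beta<1$. If $\beta\le\frac13$, then $\sup v_\beta>1$.
\end{lem}

\noindent{\bf Proof.}
For $3\le\alpha\le4$ we have $k(0)\le0$, so $d_1>0$ by \eqref{c1d1}. For $\frac{10}3\le\alpha\le4$, the end values give $\mu|\sin\pi\rho|>2.48$, while $\kappa<0.568$. Hence $c_1\le N(-2.48+1/0.432)<0$.

Now let $\alpha\ge4$, and suppose that $f\ge0$, where $f$ is $u_\beta-1$ or $1-v_\beta$. For $0<s<1$, the number $A=\int_0^\infty f(x)x^{s-1}dx$ is finite and positive. Taking Mellin transforms in \eqref{ie}, we get
\[
A\sin\pi s=\alpha\Gamma(\alpha s)\sin\pi\rho s\pm\pi\int_0^\infty K(t)f(t)t^{s-1}dt
\le\alpha\Gamma(\alpha s)\sin\pi\rho s+\kappa A .
\]
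This is impossible if $\sin\pi\rho s\le0$ and $\sin\pi s>\kappa$. Recall from \eqref{chords} that $\kappa\le1-1.35/\alpha$. For $4\le\alpha\le7$, the choice $s=\frac23$ meets both conditions. For $\alpha\ge7$, let $s$ be the integer multiple of $1/\rho$ nearest to $\frac12$. Then $\sin\pi\rho s=0$ and
\[
\sin\pi s\ge1-\frac{\pi^2}{2(\alpha-1)^2}>1-\frac{1.35}\alpha\ge\kappa.\tag*{\qed}
\]

For $\beta\ge\frac13$ we use a theorem of Kwa\'snicki \cite{Kw}: \emph{the $n$th derivative of a stable density changes sign exactly $n$ times.} We need only $n=1,2$. These cases show that $k$ is unimodal, with a mode $m$, and that on $(-\infty,m]$ the derivative $k'$ first increases and then decreases. By \eqref{N}, $m<0$ for $\alpha<2$ and $m>0$ for $2<\alpha<3$. For $\alpha=2$ the law is symmetric and $m=0$. Also $\int_0^\infty k=\rho$ by \eqref{mellin}.

\begin{lem}\label{zero}
The function $D(\alpha)=-d_1$ is strictly decreasing on $[\frac{20}7,3]$, and $D(\frac{20}7)>0>D(\frac{50}{17})$.
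\end{lem}

\noindent{\bf Proof.}
On this interval $\kappa<\frac12$ and $\tau\ge1/\sqrt3$. So \eqref{Hbound} gives $\frac23\le(I+H)^{-1}\le1.1$, and $\|\psi\|\le1.1\sqrt N$.

At $\alpha=\frac{20}7$ we have $\mu\sin\pi\rho>1.15$, so $D>0$. At $\alpha=\frac{50}{17}$ we have $k(0)<0.49N$ and $\int_{-\infty}^0k^2\le k(0)(1-\rho)=k(0)/34$. Thus $\|k\|^2>0.98N$, and $D<0$.

Let a dot denote $\partial_\alpha$. By \eqref{c1d1},
\[
\dot D=\dot k(0)-2\langle\dot k,\psi\rangle+\langle\psi,\dot H\psi\rangle .
\]
Since $\mu>5.19$, $\frac{13}{14}\le\rho\le1$ and $\Gamma'(4)/\Gamma(4)<1.257$, we have
\[
\dot k(0)=N\mu\Big[\frac{\Gamma'(\alpha+1)}{\Gamma(\alpha+1)}\sin\pi\rho+\frac\pi2\cos\pi\rho\Big]\le-6.4N .
\]
Put $y=\xi^\beta$ and $c=2\sin\pi\beta\ge\sqrt3$. Using $\beta\le0.35$ and $\ln^2y\le y-2+1/y$, we find
\[
|\dot\Phi|^2=\beta^2y^2(\pi^2\beta^2+\ln^2y)e^{-cy}\le\tfrac18(y^3+y)e^{-cy}.
\]
The norm of a Hankel operator is at most the supremum of the modulus of its symbol. Hence $\|\dot H\|\le\sup|\dot\Phi|\le\frac14$. By Plancherel's theorem,
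\[
\|\dot k\|^2\le\frac N8\Big[\frac{\alpha(\alpha+1)(\alpha+2)}{c^3}+\frac\alpha c\Big]\le1.69N .
\]
Altogether, $\dot D\le N(-6.4+2\cdot1.3\cdot1.1+1.21/4)<0$.\hfill\qed

\medskip
Let $\alpha_*=1/\beta_*$ be the zero of $D$ in $[\frac{20}7,3]$. Then $0.34<\beta_*<0.35$.

\begin{lem}\label{psipos}
If $1<\alpha\le\alpha_*$, then $\psi\ge0$ on $[0,\infty)$. If $1<\alpha<\alpha_*$, then also $\psi(0)>0$.
\end{lem}

\noindent{\bf Proof.}
As $\|H\|<1$, the truncated equation $\chi=(k-H\chi)_+$ has a unique solution in $L_2$, which depends continuously on $\alpha$. Put $f=H\chi$. Since $k\ge0$, we have $0\le\chi\le k$ and $0\le f\le\|k\|^2$. If $f\le k$ everywhere, then $\chi=\psi$, and so $\psi\ge0$.

For $s\ge\max(m,0)$ we have $f(s)\le k(s)\int\chi\le\rho k(s)<k(s)$. This settles $\alpha\le2$. For $2\le\alpha\le\frac{20}7$, the end values give $\mu\sin\pi\rho>1$. Then $f(s)\le N<k(0)\le k(s)$ on $[0,m]$, which settles this range too.

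Let $\frac{20}7\le\alpha\le\alpha_*$. We claim that
\begin{equation}\label{claim}
f(0)\le k(0)\quad\text{implies}\quad f\le k\ \text{on}\ [0,m].
\end{equation}
By \eqref{kappa}, $k(s)\le1/(\pi s)$ for $s>0$. Hence
\[
mk(m)\le\frac1\pi,\qquad f(0)\le\|k\|^2\le\int_0^\infty\min\Big\{k(m),\frac1{\pi s}\Big\}^2ds=\frac{2k(m)}\pi .
\]
Write $k_s=k(s+\cdot)$ and $\chi=k-\min(k,f)$. We have $\langle k_s,k\rangle\le\|k\|^2$, and unimodality gives $\int_0^\infty(k-k_s)_+\le s\,k(m)$. Therefore
\[
f(s)-f(0)=\langle k_s-k,k\rangle+\langle k-k_s,\min(k,f)\rangle\le s\,k(m)\sup f .
\]
The function $f$ is nonincreasing beyond $m$. It follows that $\sup f\le f(0)+\pi^{-1}\sup f$, so $\sup f\le\frac32f(0)$. Thus
\[
f(s)\le\lambda(s):=f(0)\big(1+\tfrac32k(m)s\big).
\]

Assume now that $f(0)\le k(0)$. Then $\lambda(0)\le k(0)$, and $\lambda(m)\le\frac2\pi(1+\frac3{2\pi})k(m)<k(m)$. By \eqref{fourier} and \eqref{N},
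\[
k(m)\le\frac{\Gamma(\alpha+1)}{\pi(\sin\pi\beta)^\alpha}<3,\qquad
\frac{k'(0)}{k(0)}=2|\cos\pi\rho|\,\frac{\Gamma(2\alpha)}{\Gamma(\alpha)}>20 .
\]
So $k'(0)>\lambda'$. In view of the shape of $k'$, the difference $k-\lambda$ increases and then possibly decreases on $[0,m]$. It is nonnegative at both ends, hence throughout. This proves \eqref{claim}.

The continuous function $k(0)-f(0)$ of $\alpha$ is positive at $\frac{20}7$. By \eqref{claim}, it equals $D(\alpha)$ wherever it is nonnegative. By Lemma \ref{zero}, it cannot vanish before $\alpha_*$. So the hypothesis of \eqref{claim} holds on all of $[\frac{20}7,\alpha_*]$.\hfill\qed

\medskip
If $\beta\ge\frac13$, then $\phi=\sum_{n\ge0}H^nk\ge0$ by \eqref{stable}. The Laplace transform of a nonnegative, nonzero function is completely monotone and strictly decreasing. For $\frac13\le\beta<\beta_*$, Lemma \ref{zero} gives $d_1>0$. Combining these facts with Lemmas \ref{fail} and \ref{psipos}, we arrive at the following result.

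\begin{thm}\label{t4}
The coefficient $d_1$ has exactly one zero $\beta_*$ in $[\frac13,1)$, and $0.34<\beta_*<0.35$.

{\rm(i)} If $\beta\ge\beta_*$, then $1-v_\beta$ is completely monotone and $v_\beta$ is strictly increasing. If $0<\beta<\beta_*$, then $v_\beta$ exceeds $1$ somewhere and is not monotone.

{\rm(ii)} If $\beta\ge\frac13$, then $u_\beta-1$ is completely monotone and $u_\beta$ is strictly decreasing. If $0<\beta\le\frac3{10}$, then $u_\beta$ falls below $1$ somewhere and is not monotone.

In particular, $u_\beta$ and $v_\beta$ are both monotone on $[0,\infty)$ if and only if $\beta\ge\beta_*$.\hfill\qed
\end{thm}

\section{Discussion}\label{s6}

Theorems \ref{t2} and \ref{t4} decide both conjectures in \cite[Problem 2]{WZ}. The one on the initial values is true for all $\beta$. The one on monotonicity in $x$ is true for the pair exactly when $\beta\ge\beta_*$. Theorem \ref{t3} shows that part of the latter survives for every $\beta$: the maximum of $u_\beta$ and the minimum of $v_\beta$ are always attained at the origin.

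For $u_\beta$ taken alone, our results leave a short interval of parameters undecided.

\begin{que}
Determine for which $\beta\in(\frac3{10},\frac13)$ the function $u_\beta$ is decreasing. Is there a single threshold, as there is for $v_\beta$?
\end{que}

We have not proved that the lower bound in \eqref{twosided} is sharp. The first term of \eqref{value} is $\frac12(\frac1\beta-1)$, which suggests the following question.

\begin{que}
Is $E\Lambda_{2j+1}(h_\gamma)\ge0$ for all $j$ and $\beta$? If so, the constant $1-2G/\pi$ in \eqref{twosided} can be replaced by $\frac12$.
\end{que}

\begin{thebibliography}{9}

\bibitem{CKM} T. Claeys, I. Krasovsky and O. Minakov, Weak and strong confinement in the Freud random matrix ensemble and gap probabilities, {\it Comm. Math. Phys.} {\bf402} (2023), 833--894.

\bibitem{KM} T. Kriecherbauer and K. T.-R. McLaughlin, Strong asymptotics of polynomials orthogonal with respect to Freud weights, {\it Int. Math. Res. Not.} (1999), 299--333.

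\bibitem{Kw} M. Kwa\'snicki, A new class of bell-shaped functions, {\it Trans. Amer. Math. Soc.} {\bf373} (2020), 2255--2280; arXiv:1710.11023.

\bibitem{OD} R. O'Donnell, {\it Analysis of Boolean Functions}, Cambridge University Press, 2014.

\bibitem{TW} C. A. Tracy and H. Widom, Fredholm determinants and the mKdV/sinh-Gordon hierarchies, {\it Comm. Math. Phys.} {\bf179} (1996), 1--9.

\bibitem{WZ} R. Wong and Y.-Q. Zhao, Special functions, integral equations and a Riemann-Hilbert problem, {\it Proc. Amer. Math. Soc.} {\bf144} (2016), 4367--4380. Numbering follows arXiv:1603.05357.

\bibitem{WZ2} R. Wong and Y.-Q. Zhao, Recent advances in asymptotic analysis, arXiv:2204.09305.

\bibitem{Z} V. M. Zolotarev, {\it One-dimensional Stable Distributions}, American Mathematical Society, 1986.

\end{thebibliography}
\end{document}
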